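\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remarks}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{$\bullet$\medskip\par}
\newcommand{\inbox}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}

\def\cX{{\mathcal X}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}

\title{\bf An elementary proof of the Louboutin--Munsch theorem\\
on the mean square of $L(1,\chi)$ over subgroups\\
and on relative class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{2020 Mathematics Subject Classification. Primary: 11M20. Secondary: 11A07, 11R18, 11R29.
Key words and phrases: Dirichlet $L$-functions, mean square, multiplicative subgroups, relative class number.}

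\begin{abstract}
Louboutin and Munsch studied the mean square of $L(1,\chi)$ over the odd characters modulo a prime $p$ which are trivial on the subgroup of odd order $d$. They found an asymptotic formula for small $d$ and the bound $O((\log\log d)^2)$ for $\log d=o(\log p/\log\log p)$, and deduced bounds on relative class numbers. We prove both estimates by a short counting argument, whose only analytic inputs are partial summation and Mertens' bound. The argument also gives a smaller error term than theirs, and extends the upper bound to all $3\leq d\leq p^{1-\eps}$.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and write $p-1=dm$ with $d$ odd, so that $m$ is even. Fix a Dirichlet character $\psi$ modulo $p$ of order $m$. Its kernel has odd order $d$, hence $\psi(-1)=-1$. The odd characters trivial on this kernel form the set
$$\cX=\{\psi^{2j-1}:\ 1\leq j\leq m/2\}.$$
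We abbreviate $\log\log$ to $\log_2$. The letter $\ell$ always denotes a prime, and all constants implied by $O$ and $\ll$ are absolute.

The subfield of ${\mathbb Q}(\zeta_p)$ of degree $m$ is imaginary. It contains $w$ roots of unity, where $w=2p$ if $d=1$ and $w=2$ otherwise. Its relative class number $h_{p,d}^-$ is controlled by the mean square
$$M(p,m):=\frac{2}{m}\sum_{\chi\in\cX}\vert L(1,\chi)\vert^2.$$
Indeed, the analytic class number formula (see \cite[Chapter 4]{Was}; the unit index of these fields is $1$, see \cite{Has}) and the inequality between the geometric and arithmetic means give
\begin{equation}\label{classnumber}
h_{p,d}^-=w\prod_{\chi\in\cX}\frac{\sqrt p}{2\pi}\vert L(1,\chi)\vert
\leq w\left(\frac{pM(p,m)}{4\pi^2}\right)^{m/4}.
\end{equation}
The case $d=1$ is settled by Walum's formula \cite{Wal}:
\begin{equation}\label{walum}
M(p,p-1)=\frac{\pi^2}{6}\cdot\frac{(p-1)(p-2)}{p^2}.
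\end{equation}
For $d\geq 3$, Louboutin and Munsch \cite[Theorem 1]{LM} proved that
\begin{align}
M(p,m)&=\frac{\pi^2}{6}\left(1+O\bigl(d(\log p)^2p^{-\frac1{d-1}}\bigr)\right)
&&\text{if } d\leq\left(\tfrac12-\eps\right)\frac{\log p}{\log_2p},\label{LMsmall}\\
M(p,m)&\ll(\log_2d)^2
&&\text{if } \log d=o\left(\frac{\log p}{\log_2p}\right),\label{LMlarge}
\end{align}
and inserted these estimates in \eqref{classnumber}. Their proof starts from an identity of Elma \cite{Elma}. For \eqref{LMsmall} it uses the Koksma--Hlawka and Erd\H{o}s--Tur\'an--Koksma inequalities, together with a theorem of Niederreiter. For \eqref{LMlarge} it uses the theorem of Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK} on the distribution of large character sums.

Two other approaches to the asymptotic formula have appeared since. Munsch and Shparlinski \cite{MS} used product sets of Farey fractions to evaluate all even moments when $\phi(d)=o(\log p)$. Borda, Munsch and Shparlinski \cite{BMS} bounded Dedekind sums by means of the Barkan--Hickerson formula and continued fractions. Combined with Louboutin's expression for $M(p,m)$ in terms of Dedekind sums, their bound yields the error term $O(dp^{-1/\phi(d)})$. Neither of these two results implies \eqref{LMlarge}.

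Our purpose is to obtain both \eqref{LMsmall} and \eqref{LMlarge} directly from the series $\sum\chi(n)/n$, in the following stronger form.

\inbox{
\begin{theorem}\label{main}
Let $0<\eps<1$. For every odd divisor $d\geq3$ of $p-1$ we have
\begin{equation}\label{asymptotic}
M(p,m)=\frac{\pi^2}{6}\left(1+O\bigl((d+\log p)\,p^{-\frac1{d-1}}\bigr)\right).
\end{equation}
If $\eps$ is fixed and $p\to\infty$, then uniformly for $1\leq d\leq(1-\eps)\log p/\log_2p$,
\begin{equation}\label{hsmall}
h_{p,d}^-\leq2\left(\frac{(1+o(1))p}{24}\right)^{m/4}.
\end{equation}
Moreover, there is an absolute constant $C>0$ such that, for $3\leq d\leq p^{1-\eps}$,
\begin{equation}\label{upper}
M(p,m)\leq C\eps^{-2}(\log_2d)^2
\end{equation}
and
\begin{equation}\label{hlarge}
h_{p,d}^-\leq\left(C\eps^{-2}p(\log_2d)^2\right)^{m/4}.
\end{equation}
\end{theorem}
}

\begin{remark}
Theorem \ref{main} contains all the assertions of \cite[Theorem 1]{LM}: for the first half note that $d+\log p\ll d(\log p)^2$, and for the second take $\eps=1/2$. When $d=1$ the expressions $p^{-1/(d-1)}$ and $\log_2d$ are undefined, and \eqref{walum} takes the place of the two mean square estimates.

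The error term in \eqref{LMsmall} does not tend to $0$ when $d\sim c\log p/\log_2p$ with $c>1/3$, and the result is quoted with $c=1/3$ in \cite{LM2}. The smaller error term in \eqref{asymptotic} gives \eqref{hsmall} for every $c<1$. We claim no improvement on the estimates of \cite{MS} and \cite{BMS}.
\end{remark}

In Section \ref{link} we truncate the series for $L(1,\chi)$ and reduce the problem to counting pairs of integers in the same coset of a subgroup of ${\mathbb F}_p^*$. Section \ref{behavior} carries out the count. For small $d$, the point is that two distinct small integers never share a coset. For large $d$, the point is that the series may be cut at $n=d$, so that trivial estimates lose only powers of $\log d$. These losses are recovered from a single prime factor of $n$, because a coset contains few primes. Theorem \ref{main} is deduced in Section \ref{end}.

\section{Mean squares and cosets}\label{link}

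\subsection{Link between $M(p,m)$ and a counting problem}

For a function $F:\cX\to{\mathbb C}$, define a norm by
$$\Vert F\Vert^2=\frac2m\sum_{\chi\in\cX}\vert F(\chi)\vert^2.$$
Thus $M(p,m)=\Vert L\Vert^2$, where $L(\chi):=L(1,\chi)$.

Let $G=\ker\psi^2$, the subgroup of ${\mathbb F}_p^*$ of order $2d$. For integers $a,b$ prime to $p$, write $a\sim b$ if they lie in the same coset of $G$. If $z^m=1$, the mean of $z,z^3,\dots,z^{m-1}$ is $z$ when $z^2=1$, and $0$ otherwise. Taking $z=\psi(a)\overline{\psi(b)}$ we get
\begin{equation}\label{orth}
\frac2m\sum_{\chi\in\cX}\chi(a)\overline{\chi(b)}
=\begin{cases}\pm1&\text{if }a\sim b,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Truncation of the series}

Set $L_N(\chi)=\sum_{n\leq N}\chi(n)/n$.

\begin{lemma}\label{tail}
For every $N\geq1$ we have $\Vert L-L_N\Vert\leq\sqrt{8d/N}$.
\end{lemma}

\begin{proof}
Put $T_x(\chi)=\sum_{N<n\leq x}\chi(n)$. Each $\chi\in\cX$ is non-trivial, so we may delete from this sum all complete periods, and then any multiple of $p$. There remain at most $x$ integers, which are distinct and non-zero modulo $p$. Each of them is equivalent to at most $2d$ of them, so \eqref{orth} gives $\Vert T_x\Vert^2\leq2dx$. By partial summation and the triangle inequality,
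$$\Vert L-L_N\Vert
=\left\Vert\int_N^\infty T_x\,\frac{{\rm d}x}{x^2}\right\Vert
\leq\int_N^\infty\sqrt{2dx}\,\frac{{\rm d}x}{x^2}
=\sqrt{8d/N},$$
as claimed.
\end{proof}

\section{Behavior of the mean square}\label{behavior}

\subsection{Asymptotic formula for small $d$}

\inbox{
\begin{proposition}\label{small}
Let $d\geq3$. Set $P=p^{1/(d-1)}$ and $E=(d+\log p)/P$. Then
$$M(p,m)=\frac{\pi^2}{6}+O(E).$$
\end{proposition}
}

\subsubsection{Small integers in a coset}

The next lemma is essentially the resultant bound of \cite{LM}. We reproduce the short proof given in \cite{BMS}.

\begin{lemma}\label{norm}
Let $d\geq 3$. If $1\leq a<b<p$ and $a\sim b$, then $a+b\geq P$.
\end{lemma}

\begin{proof}
The order $k$ of $ab^{-1}$ in ${\mathbb F}_p^*$ divides $2d$, so $\phi(k)\leq\phi(2d)=\phi(d)\leq d-1$. As $ab^{-1}$ is a root modulo $p$ of the cyclotomic polynomial $\Phi_k$, the prime $p$ divides the integer
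$$b^{\phi(k)}\Phi_k(a/b)=\prod_\zeta(a-\zeta b),$$
where $\zeta$ runs over the primitive complex $k$-th roots of unity. No factor vanishes, since $a<b$. Hence $p\leq(a+b)^{d-1}$.
\end{proof}

\subsubsection{Proof of Proposition \ref{small}}

Given $a$, there are at most $2d$ integers $b$ with $a<b<p$ and $a\sim b$. Each of them satisfies $2b\geq\max(a,P)$, by Lemma \ref{norm}. Expanding the square and using \eqref{orth}, we find
$$\left\vert\,\Vert L_p\Vert^2-\sum_{n<p}\frac1{n^2}\right\vert
\leq2\sum_{\substack{a<b<p\\ a\sim b}}\frac1{ab}
\leq8d\sum_{a\geq1}\frac1{a\max(a,P)}
\ll\frac{d(1+\log P)}{P}\ll E.$$
Since $\sum_{n\geq p}n^{-2}\ll1/p\leq E$, it follows that $\Vert L_p\Vert^2=\pi^2/6+O(E)$.

By Lemma \ref{tail}, the number $\tau=\Vert L-L_p\Vert$ is at most $\sqrt{8d/p}$. Thus $\tau\leq2$ because $2d<p$, and $\tau\ll E$ because $P\leq\sqrt p$. Therefore
$$\left\vert\,\Vert L\Vert^2-\Vert L_p\Vert^2\right\vert
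\leq\tau\left(2\Vert L_p\Vert+\tau\right)\ll\tau(1+E)\ll E,$$
which proves the proposition. $\bullet$

\subsection{Upper bound for large $d$}

\inbox{
\begin{proposition}\label{large}
Let $0<\eps<1$ and $3\leq d\leq p^{1-\eps}$. Then
$$M(p,m)\ll\eps^{-2}(\log_2d)^2.$$
\end{proposition}
}

\subsubsection{Primes in a coset}

Products of $k$ primes from one coset all lie in one coset, and by unique factorization they seldom coincide. This is a weighted form of a known device: see the use of multiplicatively independent elements of a coset by Bourgain, Konyagin and Shparlinski \cite[Section 2.1]{BKS}, and of product sets in \cite{MS}.

\begin{lemma}\label{primes}
Let $0<\eps<1$, $3\leq d\leq p^{1-\eps}$ and $y\geq2$. For every coset $\cC$ of $G$,
$$\sigma(\cC):=\sum_{\substack{y<\ell\leq d\\ \ell\bmod p\,\in\,\cC}}\frac1\ell
\ll(\log d)^2\,y^{-\eps/3}.$$
\end{lemma}

\begin{proof}
We may assume that $y<d$. Let $k$ be the least integer with $y^k\geq d^2$. Then $y^k<d^3$, and in particular $k\ll\log d$.

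Expand $\sigma(\cC)^k$. Each term has the form $1/n$ with $y^k<n\leq d^k$, and each $n$ occurs at most $k!$ times. All these $n$ lie in the coset $\cC^k$, which consists of $2d$ residue classes modulo $p$. In a given class the least $n$ contributes at most $y^{-k}$, and every other one satisfies $1/n\leq p^{-1}\int_{n-p}^n{\rm d}t/t$, the intervals $(n-p,n]$ being disjoint and contained in $[1,d^k]$. Hence
$$\sigma(\cC)^k\leq k!\cdot2d\left(\frac1{y^k}+\frac{k\log d}{p}\right).$$
Both $d/y^k\leq1/d$ and $d/p\leq p^{-\eps}$ are at most $d^{-\eps}$, and $d^{-\eps}\leq y^{-k\eps/3}$. Since $k!\leq k^k$ and $1+k\log d\leq(1+\log d)^k$, taking $k$-th roots gives
$$\sigma(\cC)\leq2k(1+\log d)\,y^{-\eps/3},$$
and the lemma follows.
\end{proof}

\subsubsection{Proof of Proposition \ref{large}}

Take $y=(\log d)^{12/\eps}$, so that $y\geq(\log3)^{12}>2$. As is customary for character sums (see for instance \cite{BGGK}), we separate the smooth integers from the others. Write $L_d=S+R$, where $S$ collects the terms $\chi(n)/n$ for which $n$ has no prime factor greater than $y$.

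Mertens' bound $\prod_{\ell\leq y}(1-1/\ell)^{-1}\ll\log y$, valid for $y\geq2$ (see \cite[Theorem 429]{HW}), gives
$$\Vert S\Vert\leq\prod_{\ell\leq y}\left(1-\frac1\ell\right)^{-1}\ll\eps^{-1}\log_2d.$$

Every integer occurring in $R$ can be written as $n\ell$ with $n\leq d$ and $y<\ell\leq d$. The relation $a\sim n\ell$ means that $\ell$ lies in the coset $an^{-1}G$. So \eqref{orth} and Lemma \ref{primes} give
$$\Vert R\Vert^2\leq\sum_{a\leq d}\sum_{n\leq d}\frac{\sigma(an^{-1}G)}{an}
\ll(\log d)^4\,y^{-\eps/3}=1.$$

Finally $\Vert L-L_d\Vert\leq\sqrt8$, by Lemma \ref{tail}. As $\log_2d\geq\log\log3>0$, we conclude that
$$M(p,m)^{1/2}\leq\Vert S\Vert+\Vert R\Vert+\Vert L-L_d\Vert\ll\eps^{-1}\log_2d,$$
which proves the proposition. $\bullet$

\section{Proof of Theorem \ref{main}}\label{end}

The estimates \eqref{asymptotic} and \eqref{upper} are Propositions \ref{small} and \ref{large}.

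If $3\leq d\leq(1-\eps)\log p/\log_2p$, then $P\geq(\log p)^{1/(1-\eps)}\geq(\log p)^{1+\eps}$, so that $E\ll(\log p)^{-\eps}$. Thus $M(p,m)=\pi^2/6+o(1)$, and \eqref{classnumber} with $w=2$ gives \eqref{hsmall}. If $d=1$ we use \eqref{walum} instead. The extra factor $p$ in $w$ is then absorbed, since $p^{4/m}=p^{4/(p-1)}\to1$.

Lastly, for $d\geq3$ we have $w=2\leq4^{m/4}$. Hence \eqref{classnumber} gives $h_{p,d}^-\leq(pM(p,m))^{m/4}$, and \eqref{hlarge} follows from \eqref{upper}. $\bullet$

\section{Concluding remarks}

The constant in \eqref{upper} is absolute, so $\eps$ may depend on $p$. The choice $\eps=\log m/\log p$ is always admissible, because $d<p/m$. Therefore
$$M(p,m)\ll\left(\frac{\log p\,\log_2d}{\log m}\right)^2$$
for every odd divisor $d\geq3$ of $p-1$. This is stronger than the estimate $M(p,m)\ll(\log p)^2$, which comes from bounding each $L(1,\chi)$ separately, as soon as $\log m/\log_2p\to\infty$. For bounded $m$, and in particular for a single quadratic character, the method gives nothing new.

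\end{document}
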